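\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\of}{[\hspace{-0.06cm}[}
\newcommand{\gs}{]\hspace{-0.06cm}]}
\newcommand{\lle}{\langle\hspace{-0.085cm}\langle}
\newcommand{\rre}{\rangle\hspace{-0.085cm}\rangle}

\begin{document}

\title[A Coupling Proof of the Generalized Girsanov Theorem]{A Coupling Proof of the Generalized Girsanov Theorem for Semimartingales}
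\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Girsanov's theorem, semimartingale, absolute continuity, F\"ollmer measure, coupling, explosion}

\begin{abstract}
We give a short proof of the Girsanov theorem of Criens and Glau for semimartingales with a lifetime.
The new law is the distribution of a single random path, which is obtained by repeatedly redrawing the future from a conditional distribution.
This replaces standard systems, Parthasarathy's extension theorem and a second extension theorem for countably generated \(\sigma\)-fields.
The construction also shows that one hypothesis of the theorem, a strict inequality for the localizing sequence, can be dropped.
\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}
The classical criteria for absolute continuity of semimartingale laws, due to Jacod and M\'emin \cite{JM} and to Kabanov, Liptser and Shiryaev \cite{KLS}, require local uniqueness. Criens and Glau \cite{CG} showed that ordinary uniqueness is enough. They deduce this from a generalized Girsanov theorem \cite[Theorem 2.4]{CG}, in which the density \(Z\) is merely a non-negative local martingale and the process may explode.

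In this article we give a simpler proof of that theorem. Its difficult part is the existence of the new law. Stopping \(Z\) at increasing times \(\sigma_n\) gives probability measures \(Q_n\) which are consistent on the \(\sigma\)-fields \(\cF_{\sigma_n}\), and one needs a single measure \(Q\) extending all of them. In general, \(Q\) has no density with respect to the original law.

Our main tool is a coupling. Draw a path from \(Q_1\). Keep it up to \(\sigma_1\) and redraw the rest from \(Q_2\), conditionally on the past. Keep the result up to \(\sigma_2\), redraw the rest from \(Q_3\), and so on. The pieces that are kept form one path, which we send to the cemetery when the pieces end. The law of this path is \(Q\), and the verification takes one inequality, see \eqref{eq:coupling} below. The remaining assertions of the theorem come from optional stopping and the classical Girsanov theorem.

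Let us mention the closest earlier work. The proof in \cite{CG}, like that of Ruf \cite{Ruf} for diffusions, combines F\"ollmer's standard systems \cite{F} with Parthasarathy's extension theorem \cite{Pa} and results of Perkowski and Ruf \cite{PR}. We use none of these. Successive conditioning is the idea behind Ionescu Tulcea's theorem, and Stroock and Varadhan \cite[Theorem 1.3.5]{SV} use that theorem along stopping times when no mass escapes in finite time. Our contribution is to carry out the conditioning on the paths themselves, in a way that allows both explosion and the right-continuous filtration.

The text is organized as follows. Section \ref{sec:main} contains the setting, the theorem and the textbook facts we rely on. The measure \(Q\) is constructed in Section \ref{sec:ext} and the theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:lit} we compare the argument with earlier ones.

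We follow the notation and conventions of Jacod and Shiryaev \cite{JS}. In particular, filtrations are not completed. Numbered references to \cite{CG} are to the arXiv version.

\section{The Generalized Girsanov Theorem}\label{sec:main}
We work in the setting of \cite{CG}. Let \(\Delta\) be an isolated cemetery point added to \(\R^d\), and for \(\omega \colon [0, \infty) \to \R^d \cup \{\Delta\}\) put \(\tau_\Delta(\omega) \triangleq \inf(t \geq 0 \colon \omega(t) = \Delta)\). The space \(\Omega\) consists of those \(\omega\) which are c\`adl\`ag on \([0, \tau_\Delta(\omega))\) and equal to \(\Delta\) from \(\tau_\Delta(\omega)\) on. No left limit is required at \(\tau_\Delta(\omega)\). With \(X\) the coordinate process, we set
\[
\cF \triangleq \sigma(X_t, t \geq 0), \qquad \cF^o_t \triangleq \sigma(X_s, s \leq t), \qquad \cF_t \triangleq \bigcap_{s > t} \cF^o_s .
\]
Stopping times, martingales and so on refer to \((\cF_t)_{t \geq 0}\), and characteristics refer to a fixed truncation function \(h\).

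A \emph{candidate triplet} \((B, C, \nu)\) consists of a vector-valued and a matrix-valued predictable process, both of which may take the value \(\Delta\), and a predictable random measure on \([0, \infty) \times \R^d\). For a stopping time \(\theta\) we write \((B, C, \nu)^\theta \triangleq (B^\theta, C^\theta, \1_{\of 0, \theta \gs} \cdot \nu)\).

\begin{definition}
Let \(\rho\) be a stopping time and \(\eta\) a probability measure on \(\R^d\). A probability measure \(P\) on \((\Omega, \cF)\) solves the \emph{semimartingale problem (SMP)} \((\rho; \eta; B, C, \nu)\) if \(P \circ X_0^{-1} = \eta\) and there are stopping times \(\rho_n \nearrow \rho\) and \(P\)-semimartingales \(X^n\) such that, up to \(P\)-indistinguishability, \(X^n = X^{\rho_n}\) and \(X^n\) has characteristics \((B, C, \nu)^{\rho_n}\).
\end{definition}

The following is in force in Sections \ref{sec:main} and \ref{sec:proof}.

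\begin{SA}\label{SA}
The measure \(P\) solves the SMP \((\rho; \eta; B, C, \nu)\), with sequences \((\rho_n)_{n \in \N}\) and \((X^n)_{n \in \N}\) as above. The process \(Z\) is a non-negative local \(P\)-martingale with \(E^P[Z_0] = 1\). The stopping times \(\sigma_n\) increase to \(\sigma\), each \(Z^{\sigma_n}\) is a uniformly integrable \(P\)-martingale, and \(P(\sigma_n < \sigma) = 1\) for all \(n \in \N\).
\end{SA}

We do not need the normalization \(\rho_n \vee \sigma_n \leq n\) of \cite{CG}. Being a non-negative supermartingale, \(Z\) has a \(P\)-a.s. limit \(Z_\infty\), and \(E^P[Z_\xi] \leq 1\) for every stopping time \(\xi\). If equality holds, then \(Z^\xi\) is a uniformly integrable martingale. We write \(Z_\xi \cdot P\) for the measure \(G \mapsto E^P[Z_\xi \1_G]\).

Next, we define the new parameters. The continuous local martingale parts and the jump measures of the \(X^n\) are consistent, so they define \(X^c\) and \(\mu^X\) on \(\bigcup_n \of 0, \rho_n \gs\). Let \((B', C, \nu')\) be a candidate triplet which, outside a \(P\)-null set, satisfies on this random set
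\begin{equation}\label{eq:triplet}
\begin{gathered}
B' = B + \int_0^\cdot \frac{\1_{\{Z_{s-} > 0\}}}{Z_{s-}} \, \dd \lle Z^c, X^c \rre_s + h(x)(Y - 1) \star \nu, \qquad \nu' = Y \cdot \nu, \\
\text{where} \quad Y \triangleq \frac{\1_{\{Z_- > 0\}}}{Z_-} M^P_{\mu^X}\big(Z \,\big|\, \widetilde{\mathscr{P}}\big).
\end{gathered}
\end{equation}
Here \(M^P_{\mu^X}(\,\cdot\, | \widetilde{\mathscr{P}})\) is conditional expectation, given the predictable \(\sigma\)-field, under the measure \(P(\dd \omega) \mu^X(\omega, \dd t \times \dd x)\), and \(B' = \Delta\) where an integral diverges.\footnote{In \cite{CG} the first integral is split over the intervals \(\of \rho_k, \rho_{k+1} \of\). The \(k\)-th summand is printed with \(X^k\), which is constant there; \(X^{k+1}\) is meant.} Finally, set \(\eta'(G) \triangleq E^P[Z_0 \1_{\{X_0 \in G\}}]\).

\begin{theorem}[Criens and Glau]\label{theo:main}
The SMP \((\sigma \wedge \rho; \eta'; B', C, \nu')\) has a solution \(Q\) such that
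\begin{equation}\label{eq:local}
Q = Z_{\sigma_n} \cdot P \text{ on } \cF_{\sigma_n}, \quad n \in \N.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[\textup{(a)}] For every stopping time \(\xi\), \(Q = Z_\xi \cdot P\) on \(\cF_\xi \cap \{\xi < \sigma\}\).
\item[\textup{(b)}] These two statements are equivalent:
\begin{enumerate}
\item[\textup{(b.i)}] \(Q(\sigma = \infty) = 1\).
\item[\textup{(b.ii)}] \(Z\) is a \(P\)-martingale which \(P\)-a.s. vanishes on \(\of \sigma, \infty \of\).
\end{enumerate}
They imply \(Q = Z_t \cdot P\) on \(\cF_t\) for all \(t \geq 0\), so that \(Q \ll_{\textup{loc}} P\).
\item[\textup{(c)}] These two statements are equivalent:
\begin{enumerate}
\item[\textup{(c.i)}] There are stopping times \(\gamma_n \nearrow \sigma\) such that each \(Z^{\gamma_n}\) is a uniformly integrable \(P\)-martingale and \(Q(\gamma_n = \sigma = \infty) \to 1\).
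\item[\textup{(c.ii)}] \(Z\) is a uniformly integrable \(P\)-martingale which \(P\)-a.s. vanishes on \(\of \sigma, \infty \of\).
\end{enumerate}
They imply \(Q = Z_\infty \cdot P\) on \(\cF\), so that \(Q \ll P\).
\item[\textup{(d)}] \(Q\) solves the SMP \((\rho; \eta'; B', C, \nu')\) under either of these conditions:
\begin{enumerate}
\item[\textup{(d.i)}] \(Q(\rho_n < \sigma) = 1\) for all \(n \in \N\).
\item[\textup{(d.ii)}] \(P(\rho_n < \sigma) = 1\) and \(E^P[Z_{\rho_n}] = 1\) for all \(n \in \N\).
\end{enumerate}
\end{enumerate}
\end{theorem}

Besides elementary martingale theory, the proof uses the following textbook facts. The construction of \(Q\) needs only the first.
\begin{enumerate}
\item[(F1)] The space \(\mathbb{D}\) of c\`adl\`ag maps \([0, \infty) \to \R^d\), with the \(\sigma\)-field generated by the coordinates, is standard Borel \cite[Theorem VI.1.14]{JS}. A probability measure on a standard Borel space has a regular conditional distribution given any sub-\(\sigma\)-field \cite[Theorem 6.3]{K}. On any measurable space there is a Markov chain with a given initial law and a given sequence of transition kernels \cite[Theorem 6.17]{K}.

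\item[(F2)] (Classical Girsanov theorem, \cite[Theorem III.3.24]{JS}.) Let \(S\) be a \(P\)-semimartingale with characteristics \((B, C, \nu)\), and let \(R \ll P\) have density process \(D\). Then \(S\) is an \(R\)-semimartingale. Its \(R\)-characteristics are \((B', C, \nu')\), as given by \eqref{eq:triplet} with \((S, D)\) in place of \((X, Z)\).

\item[(F3)] (\cite[Proposition II.2.9, Theorem II.2.21]{JS}.) Characteristics have a version satisfying the pathwise conditions \cite[II.2.12--II.2.14]{JS} identically; we call such triplets \emph{regular}. A regular triplet \((B, C, \nu)\) is a version of the characteristics of an adapted c\`adl\`ag process \(S\), which is then a semimartingale, if and only if
\begin{gather*}
M \triangleq S - S_0 - (x - h(x)) \star \mu^S - B, \qquad g \star \mu^S - g \star \nu, \\
M^i M^j - C^{ij} - h^i h^j \star \nu + [B^i, B^j]
\end{gather*}
are local martingales for all \(i, j \leq d\) and all bounded Borel \(g\) vanishing near zero. These processes are defined path by path, without reference to a measure.

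\item[(F4)] Predictable processes which agree a.s. at every bounded stopping time are indistinguishable \cite[Proposition I.2.18]{JS}.
\end{enumerate}

\section{Extension of Consistent Measures}\label{sec:ext}
In this section we construct \(Q\). Neither \(P\) nor \(Z\) plays a role here.

\begin{proposition}\label{prop:ext}
Let \(\sigma_n \nearrow \sigma\) be stopping times, and let \(Q_n\) be probability measures on \((\Omega, \cF)\) with \(Q_{n+1} = Q_n\) on \(\cF_{\sigma_n}\) and \(Q_n(\sigma_n < \sigma) = 1\) for all \(n \in \N\). Then there is a probability measure \(Q\) on \((\Omega, \cF)\) with \(Q = Q_n\) on \(\cF_{\sigma_n}\) for all \(n \in \N\).
\end{proposition}

We need two known properties of \(\Omega\), whose short proofs we include. The first is part of \cite[Lemma E.1]{PR}. The second is the easy half of Galmarino's test, see \cite[Chapter IV]{DM}.

\begin{lemma}\label{lem:path}
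\begin{enumerate}
\item[\textup{(i)}] The space \((\Omega, \cF)\) is standard Borel.
\item[\textup{(ii)}] Let \(\xi\) be a stopping time and \(G \in \cF_\xi\). If \(\omega = \omega'\) on \([0, u)\) for some \(u > \xi(\omega)\), then \(\1_G(\omega) = \1_G(\omega')\).
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For \(\tau \in (0, \infty]\), the function \(\varphi_\tau(t) \triangleq t/(1 + t/\tau)\) is an increasing homeomorphism from \([0, \infty)\) onto \([0, \tau)\). Thus \(\omega \mapsto (\tau_\Delta(\omega), \omega \circ \varphi_{\tau_\Delta(\omega)})\) is a bijection from \(\{\tau_\Delta > 0\}\) onto \((0, \infty] \times \mathbb{D}\). It is measurable in both directions, because evaluation \((t, \omega) \mapsto \omega(t)\) is jointly measurable for right-continuous paths. The rest of \(\Omega\) is a single point.

(ii) Take \(\xi(\omega) < s < r < u\). One of the sets \(G \cap \{\xi \leq s\}\) and \(G^c \cap \{\xi \leq s\}\) contains \(\omega\). It lies in \(\cF_s \subseteq \cF^o_r\), so it also contains \(\omega'\).
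\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
\emph{Step 1: Redrawing the future.} By Lemma \ref{lem:path} (i) and (F1), the conditional distribution \(Q_{n+1}(\,\cdot\, | \cF_{\sigma_n})\) has a regular version \(K_n\). On an auxiliary space with probability \(\Pi\), let \((W_n)_{n \in \N}\) be an \(\Omega\)-valued Markov chain with initial law \(Q_1\) and transition kernels \(K_n\). Suppose that \(W_n\) has law \(Q_n\). For \(G \in \cF_{\sigma_n}\) and \(A \in \cF\), consistency gives
\[
\Pi(W_n \in G, W_{n+1} \in A) = \int_G K_n(\cdot, A) \, \dd Q_n = \int_G K_n(\cdot, A) \, \dd Q_{n+1} = Q_{n+1}(G \cap A).
\]
Taking \(G = \Omega\), we see by induction that \(W_n\) has law \(Q_n\) for all \(n\). Taking \(A = G^c\), and then exchanging \(G\) and \(G^c\), we see that \(\1_G(W_{n+1}) = \1_G(W_n)\) a.s. Hence
\begin{equation}\label{eq:kept}
f(W_{n+1}) = f(W_n) \quad \text{a.s.}
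\end{equation}
for every \(\cF_{\sigma_n}\)-measurable \(f\) with values in a separable metric space.

\emph{Step 2: Pasting.} Set \(T_n \triangleq \sigma_n(W_n)\). We apply \eqref{eq:kept} to \(\sigma_n\) and to \(X_{t \wedge \sigma_n}\) for rational \(t\), and use right-continuity. After discarding a null set, we have for all \(n\)
\[
T_n = \sigma_n(W_{n+1}) \leq T_{n+1}, \qquad W_{n+1} = W_n \text{ on } [0, T_n).
\]
With \(T \triangleq \lim_n T_n\), we can therefore define
\[
W(t) \triangleq \begin{cases} W_n(t), & t < T_n \text{ for some } n, \\ \Delta, & t \geq T. \end{cases}
\]
On each \([0, T_n)\) this path agrees with an element of \(\Omega\). So it is c\`adl\`ag before it first hits \(\Delta\) and stays at \(\Delta\) afterwards, which means \(W \in \Omega\). Each \(W(t)\) is measurable. Let \(Q\) be the law of \(W\).

\emph{Step 3: Identification.} Let \(G \in \cF_{\sigma_n}\) and \(m > n\). Since \(W = W_m\) on \([0, \sigma_m(W_m))\), Lemma \ref{lem:path} (ii) shows that \(\1_G(W) = \1_G(W_m)\) unless \(\sigma_n(W_m) = \sigma_m(W_m)\). Both \(G\) and \(\{\sigma_n = \sigma_m\}\) lie in \(\cF_{\sigma_n}\), where \(Q_m = Q_n\). Consequently,
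\begin{equation}\label{eq:coupling}
|Q(G) - Q_n(G)| = |Q(G) - Q_m(G)| \leq Q_m(\sigma_n = \sigma_m) = Q_n(\sigma_n = \sigma_m).
\end{equation}
As \(m \to \infty\), the right side decreases to \(Q_n(\sigma_n = \sigma) = 0\).
\end{proof}

The next remark is not needed for Theorem \ref{theo:main} as stated.

\begin{remark}\label{rem:strict}
Proposition \ref{prop:ext} holds without the hypothesis \(Q_n(\sigma_n < \sigma) = 1\). Indeed, Steps 1 and 2 do not use it. Let \(N \triangleq \inf(k \colon T_k = T)\) and redefine \(W \triangleq W_N\) on \(\{N < \infty\}\). We still have \(W = W_m\) on \([0, T_m)\) for all \(m\). For \(G \in \cF_{\sigma_n}\) we claim that \(\1_G(W) = \1_G(W_n)\) a.s., which gives \(Q(G) = Q_n(G)\).

On \(\{N > n\}\) there is an \(m > n\) with \(T_m > T_n = \sigma_n(W_m)\). Lemma \ref{lem:path} (ii) and \eqref{eq:kept} then yield \(\1_G(W) = \1_G(W_m) = \1_G(W_n)\) a.s. On \(\{N = k\}\) with \(k \leq n\), we have \(\sigma_k(W_n) = T_k = T_n = \sigma_n(W_n)\) a.s. So \(W_n\) lies in \(G \cap \{\sigma_k = \sigma_n\}\) or in \(G^c \cap \{\sigma_k = \sigma_n\}\). Both sets belong to \(\cF_{\sigma_k}\), so by \eqref{eq:kept} the path \(W = W_k\) a.s. lies in the same one. This proves the claim.

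In Section \ref{sec:proof}, the assumption \(P(\sigma_n < \sigma) = 1\) serves only to apply Proposition \ref{prop:ext}. Hence Theorem \ref{theo:main} is true without it.
\end{remark}

\section{Proof of the Generalized Girsanov Theorem}\label{sec:proof}
We first record the classical Girsanov theorem up to a stopping time. The fact that only the restriction of the measure to \(\cF_\theta\) matters is standard, and \cite{CG} takes it from \cite[Section 10.1]{J}. We prove it for completeness.

\begin{lemma}\label{lem:gir}
Let \(\theta \leq \rho_n\) be a stopping time and let \(Q\) be a probability measure on \((\Omega, \cF)\) with \(Q = Z_\theta \cdot P\) on \(\cF_\theta\). Then \(S \triangleq (X^n)^\theta\) is a \(Q\)-semimartingale and, up to \(Q\)-indistinguishability, \(S = X^\theta\) and \(S\) has characteristics \((B', C, \nu')^\theta\).
\end{lemma}
\begin{proof}
Since \(E^P[Z_\theta] = 1\), the measure \(R \triangleq Z_\theta \cdot P\) on \(\cF\) is a probability measure with density process \(Z^\theta\). On the predictable set \(\of 0, \theta \gs\), the objects \(S^c\), \(\mu^S\) and \(Z^\theta\) coincide with \(X^c\), \(\mu^X\) and \(Z\). So (F2) gives the assertion with \(R\) in place of \(Q\). It remains to pass from \(R\) to \(Q\), using that they agree on \(\cF_\theta\).

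Let \(L = L^\theta\) be a c\`adl\`ag local \(R\)-martingale with \(L_0 = 0\) and localizing sequence \((\tau_k)_{k \in \N}\). Setting \(\tau_k = \infty\) on \(\{\tau_k \geq \theta\}\) leaves \(L^{\tau_k}\) unchanged and makes \(\tau_k\) an \(\cF_\theta\)-measurable stopping time. Thus \(Q\)-a.s. \(\tau_k \to \infty\). For \(s < t\) and \(A \in \cF_s\), the variable \((L^{\tau_k}_t - L^{\tau_k}_s) \1_A\) vanishes on \(\{\theta \leq s\}\). It is therefore \(\cF_\theta\)-measurable and has mean zero under \(Q\) as well. So \(L\) is a local \(Q\)-martingale. Now take a regular version \((\widehat{B}, \widehat{C}, \widehat{\nu})\) of the \(R\)-characteristics of \(S\), stopped at \(\theta\), and apply this to the processes in (F3). It follows that \(S\) is a \(Q\)-semimartingale with characteristics \((\widehat{B}, \widehat{C}, \widehat{\nu})\).

Finally, the identities \(S = X^\theta\) and \((\widehat{B}, \widehat{C}, \widehat{\nu}) = (B', C, \nu')^\theta\) can be tested at bounded stopping times. For the first this follows from right-continuity. For the second it follows from (F4), since the random measures are determined by countably many predictable processes \(\1_A(x) \star \widehat{\nu}\) and \((\1_A(x) \star \nu')^\theta\). All values tested are \(\cF_\theta\)-measurable, so the identities pass from \(R\) to \(Q\).
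\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By optional stopping, the measures \(Q_n \triangleq Z_{\sigma_n} \cdot P\) satisfy the hypotheses of Proposition \ref{prop:ext}. This gives \(Q\) with \eqref{eq:local}. Optional stopping also gives
\begin{equation}\label{eq:below}
Q = Z_\theta \cdot P \text{ on } \cF_\theta \quad \text{for every stopping time } \theta \leq \sigma_n .
\end{equation}
With \(\theta = 0\) we get \(Q \circ X_0^{-1} = \eta'\). With \(\theta = \sigma_n \wedge \rho_n\), Lemma \ref{lem:gir} shows that \(Q\) solves the SMP \((\sigma \wedge \rho; \eta'; B', C, \nu')\).

(a) For \(A \in \cF_\xi\), the set \(A \cap \{\xi < \sigma_n\}\) lies in \(\cF_{\xi \wedge \sigma_n}\). By \eqref{eq:below}, its \(Q\)-measure is \(E^P[Z_\xi \1_{A \cap \{\xi < \sigma_n\}}]\). Let \(n \to \infty\).

In particular, \(Q(\xi < \sigma) = E^P[Z_\xi \1_{\{\xi < \sigma\}}] \leq E^P[Z_\xi] \leq 1\). Hence, for every stopping time \(\xi\),
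\begin{equation}\label{eq:key}
\begin{split}
Q(\xi < \sigma) = 1 \quad &\Longleftrightarrow \quad E^P[Z_\xi] = 1 \text{ and } P\text{-a.s. } Z_\xi = 0 \text{ on } \{\sigma \leq \xi\} \\
&\Longrightarrow \quad Q = Z_\xi \cdot P \text{ on } \cF_\xi .
\end{split}
\end{equation}

(b) Apply \eqref{eq:key} with \(\xi = t\) for all \(t \geq 0\). The claim follows because \(Z\) is right-continuous, and a supermartingale is a martingale exactly when its mean is constant.

(c) If (c.ii) holds, then (b) gives \(Q(\sigma = \infty) = 1\), so (c.i) holds with \(\gamma_n \triangleq \sigma\). Moreover, \(Q = Z_t \cdot P = Z_\infty \cdot P\) on each \(\cF_t\), and thus \(Q = Z_\infty \cdot P\) on \(\cF\). Conversely, (c.i) implies (b.i) and hence (b.ii). By (b) and optional stopping,
\[
Q(\gamma_n = \infty) \leq Q(\gamma_n > t) = E^P\big[Z_{\gamma_n} \1_{\{\gamma_n > t\}}\big] \xrightarrow{\ t \to \infty\ } E^P\big[Z_\infty \1_{\{\gamma_n = \infty\}}\big] \leq E^P[Z_\infty].
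\]
Letting \(n \to \infty\) gives \(E^P[Z_\infty] = 1\), so \(Z\) is uniformly integrable.

(d) By \eqref{eq:key} with \(\xi = \rho_n\), either condition implies \(Q = Z_{\rho_n} \cdot P\) on \(\cF_{\rho_n}\). Apply Lemma \ref{lem:gir} with \(\theta = \rho_n\).
\end{proof}

\section{Comments on the Literature}\label{sec:lit}

\subsection{Standard Systems}
In \cite{CG}, the measure \(Q\) is obtained in five stages.
\begin{enumerate}
\item[1.] The \(\sigma\)-fields \(\cF_{\sigma_n}\) are replaced by modified strict pasts \(\cF_{\sigma_n -}\), which are shown in \cite[Lemma E.1]{PR} to be countably generated.
\item[2.] By \cite[Appendix]{F} these form a standard system: each is standard Borel, and decreasing sequences of atoms have non-empty intersection.
\item[3.] Parthasarathy's theorem \cite[Section V.4]{Pa} gives a measure on \(\cF_{\sigma -}\).
\item[4.] A second extension theorem \cite[Theorem D.4]{PR} carries it to \(\cF\).
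\item[5.] The identity \(Q = Q_n\) is lifted from \(\cF_{\sigma_n -}\) back to \(\cF_{\sigma_n}\).
\end{enumerate}
The same scheme is used in \cite{Ruf}, and its first three stages in \cite{CFR}. Section \ref{sec:ext} replaces all five. It needs no information on the structure of any sub-\(\sigma\)-field, because \eqref{eq:kept} is applied to only countably many functions when the paths are pasted. It needs no second extension, because \(W\) is a complete path.

The idea of comparing \(\sigma_n\) with a later \(\sigma_m\), used in \eqref{eq:coupling}, comes from the fifth stage in \cite{CG}. The computation for (a) is the usual one, see \cite{CFR, CG}, and our treatment of (b) and (c) is a condensed form of that in \cite{CG}. We avoid the monotone class argument on \(\cF_{\gamma_n -}\) in (c) and the additional localization in (d).

\subsection{Conditioning and Pasting}
The extension result of Stroock and Varadhan \cite[Theorem 1.3.5]{SV} is set on a space without cemetery and assumes \(Q_n(\sigma_n \leq t) \to 0\) for every \(t\). For a localizing sequence of \(Z\), this assumption is the martingale property of \(Z\), as noted by Criens \cite{C} in a c\`adl\`ag setting. Thus that result does not cover strict local martingales. Yano \cite[Appendix]{Y} builds the law for a true martingale density from path segments over deterministic time intervals, using Daniell's theorem. Pasting paths at random times goes back at least to the piecing out of Markov processes by Ikeda, Nagasawa and Watanabe \cite{INW}. Other constructions of F\"ollmer measures for supermartingales are due to Meyer \cite{M} and to Az\'ema and Jeulin \cite{AJ}; see \cite{PR} for an overview.

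\end{document}
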